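\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A short construction of Latin squares without proper subsquares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Allsop and Wanless proved that Latin hypercubes of order $n$ and dimension $d\ge2$ with no proper subhypercubes exist unless $d=2$ and $n\in\{4,6\}$. We give a short proof of their theorem. For $d=2$ we show that a Latin square of order $k\ge7$ without proper subsquares yields one of order $p+k$, for every prime $p>4k$. The construction is a prolongation of the cyclic group of order $p$ in which eight cells are then changed. It reduces the problem to orders below $44$, which have long been settled. For $d\ge3$ a single formula covers every order.
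\end{abstract}

\section{Introduction}

A \emph{Latin square} of order $n$ is an $n\times n$ array filled with $n$ symbols so that no row or column repeats a symbol. If some $r$ rows and $r$ columns meet in cells that hold only $r$ symbols, then those cells form a \emph{subsquare} of order $r$. The subsquare is \emph{proper} if $1<r<n$, and is an \emph{intercalate} if $r=2$. Latin squares with no proper subsquare are said to be $N_\infty$.

In the 1970s Hilton conjectured that $N_\infty$ squares exist for all large orders (see \cite{DK,AW}). Heinrich~\cite{Hei} built them for orders other than $6$ that are products of two distinct primes. Andersen and Mendelsohn~\cite{AM} dealt with all orders that have a prime factor greater than $3$, and Maenhaut, Wanless and Webb~\cite{MWW} with all odd orders. The even orders of the form $2^x3^y$ were finally settled by Allsop and Wanless~\cite{AW}. Their recursion uses the corrupted products of~\cite{Wan01}. It depends on seven computer-verified properties of four particular squares, and it carries three auxiliary conditions from each step to the next. More recently, Lesgourgues and Postle~\cite{LP} proved a much stronger statement for sufficiently large orders, using refined absorption.

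The result in \cite{AW} applies in every dimension. A \emph{Latin hypercube} of order $n$ and dimension $d$ is a map $H:\Sigma^d\to\Sigma$, with $|\Sigma|=n$, that becomes a bijection whenever all but one of its arguments are fixed. A \emph{subhypercube} of order $r$ is a restriction of $H$ to a product of $d$ sets of size $r$ on which $H$ takes only $r$ values. The terms \emph{proper} and $N_\infty$ are used as they are for squares. Our aim is to give a short proof of the following theorem.

\begin{thm}[Allsop and Wanless]\label{t:main}
For integers $n\ge1$ and $d\ge2$, an $N_\infty$ Latin hypercube of order $n$ and dimension $d$ exists precisely when $(n,d)\notin\{(4,2),(6,2)\}$.
\end{thm}

For squares we use an induction that adds a prime to the order. It treats odd and even orders alike, and it assumes nothing about the smaller square except that it is $N_\infty$. We quote three results: the Cauchy--Davenport theorem, Nagura's refinement of Bertrand's postulate, and the previously known answer for squares of order at most $43$. A few of those small squares were originally found by computer. Everything proved here can be checked by hand.

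In \S\ref{s:back} we state the quoted results and describe the origins of the construction. Squares are treated in \S\ref{s:squares} and higher dimensions in \S\ref{s:cubes}. We finish in \S\ref{s:conc} with a remark on the small orders.

\section{Background}\label{s:back}

We write $L[x,y]$ for the symbol in row $x$ and column $y$ of a Latin square $L$, and call $(x,y,L[x,y])$ an \emph{entry}. Relabelling the rows, columns and symbols by three bijections gives an \emph{isotopic} square, and preserves the $N_\infty$ property. A proper subsquare of order $r$ in a square of order $n$ satisfies $r\le n/2$, because a row outside it must place its $r$ symbols in the other $n-r$ columns.

We use two standard operations. The first is \emph{prolongation}, in which the symbols on a transversal are moved to a new row and a new column, and a new symbol is put in their place. Doing this for $k$ disjoint transversals leaves an empty $k\times k$ corner, which can be filled with any Latin square on the new symbols. The second is \emph{row cycle switching}~\cite{Wan04}. If two rows hold the same set of symbols in some set of columns, then exchanging those two rows within those columns gives another Latin square.

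Kotzig and Turgeon~\cite{KT} prolonged a cyclic group along three parallel transversals, and the square $P$ in \S\ref{s:squares} is a version of theirs with $k$ transversals. Wanless~\cite{Wan01} showed that their square has only one proper subsquare when the group has prime order. The plan of building a square with a single proper subsquare and then destroying it by a small change comes from \cite{Wan01,AW}. In particular, \cite{AW} applies that plan to the Kotzig--Turgeon squares of orders $16$, $32$ and $64$. What we add is the use of an arbitrary $N_\infty$ square in the corner, together with a choice of transversals that makes one fixed switch succeed every time.

The induction starts from the following known result.

\begin{thm}\label{t:small}
For $1\le n\le43$, an $N_\infty$ Latin square of order $n$ exists precisely when $n\notin\{4,6\}$.
\end{thm}

Orders $1$ and $2$ are trivial, and the exceptions can be read off from the classical enumeration of Latin squares of orders $4$ and $6$ (see \cite{FY,DK}). After \cite{AM,MWW}, the orders left are $8$ \cite{Den}, $12$ \cite{GM}, $16$ and $18$ \cite{EG}, and $24$, $32$ and $36$ \cite{Wan01,WanPhD}. We show in \S\ref{s:conc} that the last three also follow from our construction.

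For $A,B\subseteq\Z_n$ and $\lambda\in\Z_n$, let $A+B=\{a+b:a\in A,\,b\in B\}$ and $\lambda A=\{\lambda a:a\in A\}$.

\begin{lem}\label{l:coset}
If $A,B\subseteq\Z_n$ and $|A|=|B|=|A+B|=r\ge1$, then $A+B$ is a coset of a subgroup of order $r$. In particular, the addition table of $\Z_n$ is $N_\infty$ when $n$ is prime.
\end{lem}

\begin{proof}
We have $A+B=A+b$ for every $b\in B$. So the group of translations that fix $A+B$ contains all differences of elements of $B$, and has order at least $r$. The set $A+B$ is a union of cosets of this group.
\end{proof}

Let $p$ be prime. We will often use the fact that a nonzero translation of $\Z_p$ fixes no subsets other than $\varnothing$ and $\Z_p$. We also need the Cauchy--Davenport theorem~\cite{Dav}, which states that
\begin{equation}\label{e:CD}
|A+B|\ge\min\{p,\,|A|+|B|-1\}
\end{equation}
for all nonempty $A,B\subseteq\Z_p$. Our primes are supplied by the next lemma.

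\begin{lem}\label{l:prime}
For each composite $n\ge44$ there is a prime $p$ such that $p+7\le n<5p/4$.
\end{lem}

\begin{proof}
The primes $37$, $41$, $43$, $47$, $53$, $59$, $67$, $73$, $83$, $97$, $113$, $131$ cover every $n$ from $44$ to $163$, except for the primes $47$ and $59$. Nagura~\cite{Nag} proved that for each integer $x\ge25$ there is a prime $p$ with $x<p\le6x/5$. For $n\ge164$, taking $x=\lfloor4n/5\rfloor$ gives $4n/5<p\le24n/25<n-6$.
\end{proof}

\section{Latin squares with no proper subsquares}\label{s:squares}

Here we prove the existence statement in the case $d=2$.

\begin{thm}\label{t:squares}
Every positive integer other than $4$ and $6$ is the order of an $N_\infty$ Latin square.
\end{thm}

\subsection{The construction}

Let $p\ge17$ be prime. Arithmetic on rows, columns and symbols is in $\Z_p$. Let $K$ be a Latin square whose rows, columns and symbols are all indexed by one set $T\subseteq\Z_p$. We call $K$ \emph{admissible} if it satisfies the following conditions.
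\begin{enumerate}[({A}1)]
\item $T$ contains $-3$, $0$, $2$, $3$ and $6$, but contains neither $-2$ nor $18/5$.
\item $K[0,0]=2$ and $K[0,6]=0$.
\item No entry $(s,t,u)$ of $K$ satisfies $2s+t=3u$.
\end{enumerate}
Condition (A3) stops the prolongation from creating unwanted subsquares, (A2) provides a row cycle to switch, and (A1) stops the switch from creating intercalates. We will see in Lemma~\ref{l:label} that all three can be arranged just by relabelling.

Until the end of \S\ref{ss:exclude}, let $K$ be an admissible $N_\infty$ square of order $k=|T|$. Note that $5\le k<p$. Let $\ov T=\{\ov t:t\in T\}$ be a disjoint copy of $T$. We call the elements of $\Z_p$ \emph{old} and those of $\ov T$ \emph{new}. Define an array $P$ with rows, columns and symbols $\Z_p\cup\ov T$ by
\begin{equation}\label{e:P}
\begin{aligned}
P[x,y]&=\begin{cases}2x+y&\text{if }y-x\notin T,\\ \ov{y-x}&\text{if }y-x\in T,\end{cases}
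&\qquad P[x,\ov t]&=3x+t,\\
P[\ov s,y]&=3y-2s,
&P[\ov s,\ov t]&=\ov{K[s,t]},
\end{aligned}
\end{equation}
for $x,y\in\Z_p$ and $s,t\in T$. This is the prolongation of the square $2x+y$ along the transversals $y=x+t$ with $t\in T$. Indeed, the symbol displaced from such a cell $(x,y)$ is $3x+t=3y-2t$, and it reappears in the cells $(x,\ov t)$ and $(\ov t,y)$. So $P$ is a Latin square of order $p+k$.

By (A1) and (A2), $P$ contains the row cycle
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&0&2&\ov0&\ov6\\ \hline
0&\ov0&\ov2&0&6\\
\ov0&0&6&\ov2&\ov0
\end{array}
\]
Let $L$ be the Latin square obtained by exchanging rows $0$ and $\ov0$ within these four columns.

\begin{thm}\label{t:L}
The Latin square $L$ is $N_\infty$.
\end{thm}

We call rows $0$ and $\ov0$ \emph{special}, and all other rows \emph{ordinary}. The ordinary rows of $L$ are given by \eqref{e:P}. Its special rows are as follows.
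\begin{equation}\label{e:special}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{\text{old column }y}&\multicolumn{2}{c}{\text{new column }\ov t}\\
&y\in\{0,2\}&y\in T\setminus\{0,2\}&y\notin T&t\in\{0,6\}&t\notin\{0,6\}\\ \hline
\text{row }0&3y&\ov y&y&\ov{K[0,t]}&t\\
\text{row }\ov0&\ov y&3y&3y&t&\ov{K[0,t]}
\end{array}
\end{equation}
In either special row, the only old column that can hold $\ov u$ is column $u$, and the only old symbol that can occur in column $\ov t$ is $t$. We use these two facts repeatedly.

\subsection{Excluding subsquares}\label{ss:exclude}

A \emph{rectangle} of width $r$ is a submatrix that has $r$ columns and contains only $r$ symbols, so that each of its rows contains all of its symbols. For any rectangle or subsquare under discussion, $b$ denotes its number of new columns and $c$ its number of new symbols. We write $Y$ for its set of old columns and $Z$ for its set of old symbols. Thus $|Y|=r-b$ and $|Z|=r-c$.

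\begin{lem}\label{l:rect}
Let $S$ be a rectangle in $P$ of width $r$, where $2\le r<p$.
\begin{enumerate}[(i)]
\item If $S$ has a new row then $b=c$. If $S$ has two new rows then $b=c=r$.
\item If $S$ has an old row then $b+c\le r$. If $S$ has two old rows then $p$ divides $2r+b-3c$, and $b\ne c$.
\item If $S$ has both an old row and a new row then it has no other rows.
\end{enumerate}
\end{lem}

\begin{proof}
A new row $\ov s$ of $S$ shows that $Z=3Y-2s$, so $b=c$. If there are two new rows then $Z$ is fixed by a nonzero translation, and hence is empty. This proves (i).

An old row $x$ of $S$ holds each new symbol $\ov u$ in the old column $x+u$, so $c\le r-b$. Adding up the old symbols in that row gives
\[
\sum_{z\in Z}z=\sum_{y\in Y}(2x+y)-\sum_{\ov u}(3x+u)+\sum_{\ov t}(3x+t),
\]
where $\ov u$ and $\ov t$ run over the new symbols and the new columns of $S$, respectively. The coefficient of $x$ is $2(r-b)-3c+3b=2r+b-3c$, and it must vanish in $\Z_p$ if the equation holds for two values of $x$. If $b=c$ then this coefficient is $2(r-b)$, which does not vanish because $r/2\le r-b<p$. This proves (ii).

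In (iii) we have $b=c\le r/2$. So (i) rules out a second new row and (ii) rules out a second old row.
\end{proof}

\begin{lem}\label{l:P}
There is no intercalate in $P$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:rect} with $r=2$. An intercalate in two new rows would lie in the copy of $K$. An intercalate in two old rows would have $b+c\le2$, so $4+b-3c\in\{-2,1,2,4,5,6\}$, and none of these is divisible by $p$.

Suppose that the rows are $x$ and $\ov s$, so $b=c\le1$. If the columns are $y$ and $y'$, then $2x+y=3y'-2s$ and $2x+y'=3y-2s$, which forces $y=y'$. Otherwise the columns are $\ov t$ and $x+u$, where $u=K[s,t]$. Then $3x+t=3(x+u)-2s$, contrary to (A3).
\end{proof}

If a subsquare of $L$ uses both special rows, or neither of them, then undoing the switch does not change the set of symbols in its cells. Those cells therefore form a subsquare of $P$ as well.

\begin{lem}\label{l:large}
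There is no proper subsquare of order $r\ge3$ in $L$.
\end{lem}

\begin{proof}
Suppose that $S$ is such a subsquare. Then $r\le(p+k)/2<p$. By Lemma~\ref{l:rect}(iii) and the preceding remark, $S$ does not use both special rows. So its set $R$ of ordinary rows has $|R|\ge r-1\ge2$. These rows of $S$ form a rectangle in $P$, to which we apply Lemma~\ref{l:rect}.

\medskip\noindent\emph{Case 1: all rows in $R$ are new.}
Then all columns and symbols of $S$ are new. Row $0$ of $L$ has new symbols in only two new columns, so it is not a row of $S$. Hence $S$ lies in $\ov T\times\ov T$ and avoids the two switched cells there, which hold old symbols. This gives a proper subsquare of $K$, a contradiction.

\medskip\noindent\emph{Case 2: all rows in $R$ are old.}
Then $b\ne c$. A new column $\ov t$ of $S$ gives $3R+t\subseteq Z$, so $b\ge1$ implies $c\le1$. A new symbol $\ov u$ of $S$ gives $R+u\subseteq Y$, so $c\ge1$ implies $b\le1$. Hence exactly one of $b$ and $c$ is zero. Put $X=R\cup\{0\}$ if $S$ has a special row, and $X=R$ otherwise.

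If $c=0$ then $Z=3X+t$ for every new column $\ov t$ of $S$. No nonzero translation fixes $Z$, so $b=1$. Moreover, $2R+Y\subseteq Z$. If $b=0$ then $Y=X+u$ for every new symbol $\ov u$ of $S$, so likewise $c=1$. Moreover, $(-2)R+Z\subseteq Y$, because row $x\in R$ must hold $z\in Z$ in the old column $z-2x$.

In both situations, two sets of size at least $r-1$ have a sumset of size at most $r$. By \eqref{e:CD} we get $2r-3\le r$, so $r=3$. But then $2r+b-3c$ is $7$ or $3$, and is not divisible by $p$.

\medskip\noindent\emph{Case 3: $R$ contains an old row $x$ and a new row $\ov s$.}
Then $R=\{x,\ov s\}$, so $r=3$, the third row is special, and $b=c\le1$.

Suppose that $b=c=0$. The symbol in cell $(\ov s,y)$ of $S$ occurs in row $x$ in column $f(y)=3y-2s-2x$. So $f$ permutes the three columns without a fixed point, and $f^3$ fixes each of them. As $f^3$ multiplies differences by $27$, we find that $p$ divides $26$, which is false.

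So $S$ has one new column $\ov t$ and one new symbol $\ov u$, with $u=K[s,t]$. Row $x$ and the special row show that $Y=\{x+u,u\}$ and $Z=\{3x+t,t\}$, so $Z=3Y+t-3u$. Row $\ov s$ shows that $Z=3Y-2s$. Hence $2s+t=3u$, contrary to (A3).
\end{proof}

\begin{lem}\label{l:intercalate}
There is no intercalate in $L$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:P}, an intercalate in $L$ must have one special row and one ordinary row. When the special row holds an old symbol in an old column $y$, we write that symbol as $\alpha_yy$, with $\alpha_y\in\{1,3\}$ as shown in \eqref{e:special}. Thus $\alpha_y=1$ means that the special row is $0$ and $y\notin T$. In row $0$, having $\alpha_y=3$ means that $y\in\{0,2\}$.

First suppose that the ordinary row is a new row $\ov s$, so that $b=c$.
\begin{itemize}
\item $(b,c)=(2,2)$. Then rows $0$ and $s$ of $K$ contain an intercalate, which is impossible.

\item $(b,c)=(1,1)$. The columns are $\ov t$ and $u$, where $u=K[s,t]$. Comparing the old symbols gives $t=3u-2s$, contrary to (A3).

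\item $(b,c)=(0,0)$. The columns $y\ne y'$ satisfy $\alpha_yy=3y'-2s$ and $\alpha_{y'}y'=3y-2s$. So $(\alpha_y+3)y=(\alpha_{y'}+3)y'$. Hence $\alpha_y\ne\alpha_{y'}$, say $\alpha_y=3$ and $\alpha_{y'}=1$. Then $y\in\{0,2\}$ and $y'\notin T$, yet $y'=3y/2\in\{0,3\}\subseteq T$.
\end{itemize}

Now suppose that the ordinary row is an old row $x\ne0$, so that $b+c\le2$.
\begin{itemize}
\item $(b,c)=(2,0)$. The columns $\ov t$ and $\ov{t'}$ satisfy $t=3x+t'$ and $t'=3x+t$, which forces $x=0$.

\item $(b,c)=(0,2)$. The symbols $\ov u$ and $\ov{u'}$ satisfy $u=x+u'$ and $u'=x+u$, which forces $x=0$.

\item $(b,c)=(0,0)$. The columns $y\ne y'$ satisfy $\alpha_yy=2x+y'$ and $\alpha_{y'}y'=2x+y$. So $(\alpha_y+1)y=(\alpha_{y'}+1)y'$, and again we may take $\alpha_y=3$, $\alpha_{y'}=1$ and $y\in\{0,2\}$. Then $y'=2y$ and $y=2x$, so $x=1$ and $y'=4$. But $L[1,4]=\ov3$ is new.

\item $(b,c)=(1,1)$. Let $\ov t$ be the new column and $\ov u$ the new symbol. The old column is $y=x+u$, and the special row holds $\ov u$ in column $\ov t$, so $u=K[0,t]$. Comparing the old symbols gives $\alpha_yy=3x+t$, that is, $(3-\alpha_y)y=3u-t$. By (A3) we have $\alpha_y=1$, so the special row is $0$ and $y\notin T$. But then $(t,u)$ is $(0,2)$ or $(6,0)$, so $y=\pm3\in T$.

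\item $(b,c)=(1,0)$. The columns $y$ and $\ov t$ satisfy $t=2x+y$ and $\alpha_yy=3x+t$. So $(\alpha_y-1)y=5x\ne0$. Hence $\alpha_y=3$, $y\ne0$, $t=3(y-x)$ and $5t=9y$. If the special row is $0$ then $y=2$ and $t=18/5$, contrary to (A1). If it is $\ov0$ then $t\in\{0,6\}$, so $y-x\in\{0,2\}$ and $L[x,y]$ is new, contrary to $c=0$.

\item $(b,c)=(0,1)$. If $\ov u$ is the new symbol then the columns are $u$ and $y=x+u$, and the old symbol is $L[x,u]=2x+u=\alpha_yy$. Since $x\ne0$, we get $\alpha_y=3$, $x=-2u$ and $y=-u\ne0$. If the special row is $0$ then $y=2$ and $u=-2$, contrary to (A1). If it is $\ov0$ then $u\in\{0,2\}$, so $u-x=3u\in\{0,6\}$ and $L[x,u]$ is new, a contradiction.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{l:large} and~\ref{l:intercalate} together prove Theorem~\ref{t:L}.

\subsection{The inductive step}

It remains to find admissible squares. We do so by choosing the elements of $T$ greedily.

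\begin{lem}\label{l:label}
Let $k\ge7$ and let $p>4k$ be prime. Then every Latin square of order $k$ is isotopic to an admissible square on some $T\subseteq\Z_p$.
\end{lem}

\begin{proof}
Note that $p\ge29$, so the set $T_0=\{-3,0,2,3,6\}$ satisfies (A1). Index the rows, columns and symbols of the given square $K$ by $T_0\cup W$, where $W$ is a set of $k-5$ indeterminates. Permute the columns so that
\begin{equation}\label{e:row0}
K[0,0]=2,\quad K[0,2]=6,\quad K[0,6]=0,\quad\text{and}\quad K[0,t]=t\ \text{ for all other }t.
\end{equation}
Next permute the remaining rows so that $K[6,6]\ne6$, $K[6,-3]\ne3$ and $K[2,2]\ne2$. This is possible because at most two of those $k-1$ rows are barred from being row $6$, and at most one from being row $2$. Now $K$ has no entry of the form $(t,t,t)$.

For integers $s,t,u\in T_0$ we have $|2s+t-3u|\le27<p$, so the equation $2s+t=3u$ has the same solutions in $T_0$ over $\Z_p$ as it has over $\Z$. Apart from those with $s=t=u$, these solutions $(s,t,u)$ are
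\[
(-3,6,0),\quad(0,6,2),\quad(3,0,2),\quad(6,-3,3).
\]
The first three are not entries of $K$ by \eqref{e:row0}, and we arranged that the last is not.

Now give the indeterminates values in $\Z_p$, one at a time. We keep all the values distinct and different from $-2$ and $18/5$, and we keep $2s+t\ne3u$ for every entry $(s,t,u)$ whose three coordinates have values. Consider the next indeterminate $w$. It occurs in at most $3k-2$ entries. None of these is $(w,w,w)$, so in each of them the coefficient of $w$ in $2s+t-3u$ is $\pm1$, $\pm2$ or $\pm3$. Each entry therefore forbids at most one value of $w$. In total at most $(k-1)+2+(3k-2)<p$ values are forbidden, so the process can be completed. The resulting square is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:squares}]
We use induction on the order $n$. By Theorem~\ref{t:small} and Lemma~\ref{l:coset}, we may assume that $n$ is composite and $n\ge44$. Take $p$ from Lemma~\ref{l:prime} and let $k=n-p$. Then $7\le k<n$ and $p>4k$. By induction there is an $N_\infty$ square of order $k$, and by Lemma~\ref{l:label} we may take it to be admissible. Theorem~\ref{t:L} now gives an $N_\infty$ square of order $n$.
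\end{proof}

\section{Latin hypercubes with no proper subhypercubes}\label{s:cubes}

In \cite{AW}, higher dimensions are reached by lifting $N_\infty$ squares, together with two cubes of orders $4$ and $6$ that come from a computer enumeration. The following direct construction needs neither ingredient.

\begin{lem}\label{l:cube}
Let $n\ge4$ and $d\ge3$. Put $m=\lfloor n/2\rfloor$, and let $\pi$ be the permutation of $\Z_n=\{0,1,\dots,n-1\}$ given by the cycle $(0,1,\dots,m-1)$. Then
\[
H(x_1,\dots,x_d)=\pi(x_1+x_2)+x_3+\dots+x_d
\]
is an $N_\infty$ Latin hypercube on $\Z_n$.
\end{lem}

\begin{proof}
The map $H$ is a bijection in each argument. Suppose that $X_1\times\dots\times X_d$ carries a subhypercube of order $r$, where $1<r<n$. Let $W=X_1+X_2$. Fixing any arguments after the third shows that $r\le|W|\le|\pi(W)+X_3|\le r$. By Lemma~\ref{l:coset}, both $W$ and $\pi(W)+X_3$ are cosets of the subgroup of order $r$. So is $\pi(W)$, since it is a translate of the latter set. In other words, $W$ and $\pi(W)$ are residue classes modulo $e=n/r$, where $2\le e\le m$.

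The class $W$ meets $\{m,\dots,n-1\}$, which $\pi$ fixes pointwise. Hence $\pi(W)=W$. Let $w$ be the least element of $W$, so $w\le m-1$. If $w<m-1$ then $\pi(w)=w+1$, which is not in $W$ because $e\ge2$. If $w=m-1$ then $\pi(w)=0<w$, so again $\pi(w)\notin W$. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $d=2$ is given by Theorems~\ref{t:small} and~\ref{t:squares}. For $d\ge3$, use Lemma~\ref{l:cube} if $n\ge4$. If $n\le3$ then the hypercube $x_1+\dots+x_d$ on $\Z_n$ is $N_\infty$, by Lemma~\ref{l:coset}.
\end{proof}

\section{Conclusion}\label{s:conc}

The inequality $p>4k$ was needed only to find a labelling, and Theorem~\ref{t:L} can be applied well beyond that range. As an example, we recover the orders $24$, $32$ and $36$ in Theorem~\ref{t:small}. Lemma~\ref{l:label} already covers $36=29+7$.

For $24=19+5$ and $32=23+9$, let $T$ consist of $0$ and the values of $s$ in the corresponding table below. Then (A1) holds. Take an $N_\infty$ square $K$ of order $5$ or $9$, and label one row, the columns and the symbols so that \eqref{e:row0} holds. This gives (A2), and also (A3) for row $0$. For $s\ne0$, let $m_s$ count the pairs $(t,u)\in T^2$ with $2s+t=3u$ and $u\ne K[0,t]$. Condition (A3) bars at most $m_s$ of the other rows from receiving the label $s$.
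\[
\begin{array}{c|cccc}
\multicolumn{5}{c}{p=19}\\[2pt]
s&2&6&3&-3\\ \hline
m_s&2&2&0&0
\end{array}
\qquad\qquad
\begin{array}{c|cccccccc}
\multicolumn{9}{c}{p=23}\\[2pt]
s&2&6&5&11&7&10&3&-3\\ \hline
m_s&6&5&3&2&1&1&0&0
\end{array}
\]
If the labels are assigned from left to right, then $m_s$ is always less than the number of rows still unlabelled. So an admissible labelling exists in both cases. Thus, among the even orders of the form $2^x3^y$, the only squares that need to be taken from the literature have orders $8$, $12$, $16$ and $18$.

Condition (A1) forces $k\ge5$. It would be interesting to find an equally simple switch for $k\in\{2,3\}$, since that would shorten the list of quoted small orders further.

\end{document}
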